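\documentclass[twoside,a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage[top=34mm,right=30mm,bottom=34mm,left=30mm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\es}{\emptyset}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
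\title{On the irreducibility of symmetrizations of complex representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a complex classical group with natural module $W$, and let $H$ be a finite subgroup of $G$ which is maximal among closed subgroups. For $\dim W$ sufficiently large, we list all irreducible $G$-modules of degree at least $3$, spin modules included, whose restriction to $H$ is irreducible. Degree $2$ has been treated earlier, so this extends Dynkin's classification of irreducible triples to finite maximal subgroups in large rank. Apart from two families of reflection groups, the degree is at most $5$, and this bound is attained infinitely often.
\end{abstract}

\section{Introduction}

Aschbacher's theorem \cite{Asch} reduces the maximal subgroup problem for finite classical groups to deciding when the normalizer of an irreducible quasisimple subgroup is maximal. Maximality can fail in the following way. A group $H$ lies in a classical group $G$ with natural module $W$, and some other irreducible $G$-module $V$ remains irreducible on $H$. Then $G$ lies between $H$ and the classical group on $V$. One calls $(G,H,V)$ an \emph{irreducible triple}.

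Dynkin \cite{Dyn} found the irreducible triples over $\C$ in which $H$ is maximal among connected subgroups. This was extended to all characteristics by Seitz and Testerman \cite{Sei,Tes} (see also \cite{CT}), and to disconnected maximal subgroups of positive dimension in \cite{BGMT,BGT}. For finite $H$ there are results on particular modules and on particular groups. Our main theorem is a full classification in characteristic zero and large dimension.

Throughout, $W=\C^d$ and $G$ is $\SL(W)$, $\Sp(W)$ or $\SO(W)$. By \cite[Thm.~1]{LS}, a finite maximal closed subgroup $H$ of $G$ has one of the following types.
\begin{enumerate}[(A)]
\item $G=\SO(W)$ and $H=G\cap\langle -1,R\rangle$, where $R$ is the Weyl group of type $A_d$ or $B_d$.
\item $H=N_G(E)$, where $d=p^n$ with $p$ prime, and $E$ is irreducible of symplectic type. For $G=\SL(W)$, $E$ is $p^{1+2n}$ of odd exponent $p$, or $4\circ2^{1+2n}$. For $G=\SO(W)$ and $\Sp(W)$, it is $2^{1+2n}_+$ and $2^{1+2n}_-$ respectively.
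\item $H=N_G(S)$, where $S$ is finite, quasisimple and irreducible, $G$ is the smallest classical group containing $S$, and $H$ is not of type (A).
\end{enumerate}
We label the irreducible modules for $\SL(W)$ by pairs of partitions $(\alpha;\beta)$, and those for the other groups by their highest weights $[\alpha]$ in orthonormal coordinates. These labels, and the degree $e(V)$, are recalled in Section~\ref{sec:not}. The rank of $G$ is denoted by $r$.

\begin{theorem}\label{thm:main}
There is a constant $d_0$ with the following property. Let $d\geq d_0$, let $H<G$ be of type {\rm(A)}, {\rm(B)} or {\rm(C)}, and let $V$ be an irreducible module for the simply connected cover of $G$ with $e(V)\geq3$. Then $V|_H$ is irreducible if and only if $(G,H,V)$ appears in Table~\ref{tab:main}, up to a graph automorphism of $G$. In lines $6$--$10$, $W$ is a Weil module for $S$.
\end{theorem}

\begin{table}[!h]
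$$\begin{array}{|r|l|l|l|l|}\hline
&G&R,\ E\mbox{ or }S&d&V\\ \hline
1&\SO&A_d,\ B_d&\mbox{any}&[1^k],\ \ [(\tfrac32)^k,(\tfrac12)^{r-k}]\quad(k\leq r)\\
2&\SO&B_d&\mbox{even}&[2,1^{r-1}]\\ \hline
3&\SL&4\circ2^{1+2n}&2^n&\mbox{all of degree }3,\ (31;\es),\ (21^2;\es),\ (2;1^2),\ (31^2;\es)\\
4&\SO,\Sp&2^{1+2n}_\pm&2^n&[3],\ [21],\ [1^3]\\
5&\SL&3^{1+2n}&3^n&(21;\es)\\ \hline
6&\SL&\Sp_{2n}(3)&(3^n+1)/2&(21;\es),\ (1^3;\es),\ (1^2;1),\ (21^2;\es)\\
7&\SL&\Sp_{2n}(3)&(3^n-1)/2&(21;\es),\ (3;\es),\ (2;1),\ (31;\es)\\
8&\SL&\SU_n(2)&(2^n-(-1)^n)/3&(21;\es)\\
9&\Sp&\SU_n(2),\ n\mbox{ odd}&(2^n-2)/3&[21],\ [3]\\
10&\SO&\SU_n(2),\ n\mbox{ even}&(2^n+2)/3&[21]\\ \hline
\end{array}$$
\caption{Irreducible triples with $H$ finite and $e(V)\geq3$ ($S$ is given up to central quotients)}
\label{tab:main}
\end{table}

The theorem has the following consequence for arbitrary closed subgroups.

\begin{theorem}\label{thm:SL}
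Let $d\geq d_0$, and let $V$ be an irreducible $\SL(W)$-module which is not a symmetric or exterior power of $W$ or $W^*$. If $e(V)\geq6$, then every proper closed subgroup of $\SL(W)$ is reducible on $V$. The same holds for $e(V)=5$, unless $d$ is a power of $2$ and $V$ or $V^*$ is $(31^2;\es)$.
\end{theorem}

We compare these statements with earlier work. For type (C), the modules of degree $2$ are treated by Magaard, Malle and Tiep in \cite{MM,Mal,MMT}; for the other types they are covered by our proofs. Magaard, R\"ohrle and Testerman \cite{MRT} consider arbitrary $V$, with $H$ a finite classical group in any non-defining characteristic, under the hypothesis that $W$ is $Q$-linear large. That hypothesis excludes the modules in lines 6--10, and they expect that a bound on $e(V)$ survives its removal. In characteristic zero and large dimension, Theorem~\ref{thm:main} confirms this with the optimal bound $4$, and identifies every triple. Guralnick and Tiep prove Larsen's conjecture in \cite{GT1}, where the hypothesis is irreducibility on \emph{all} constituents of a small tensor power. In \cite{GT2} they treat the symmetric powers of degree at least $4$.

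Several entries of the table have appeared before. The exterior powers in line 1 are due to Steinberg, and the spin modules for $A_d$ are closely related to the tensor product formula of Stembridge \cite{Ste}. The degree $3$ entries of lines 3 and 4 are in \cite[Thm.~1.6]{GT1}. The degree $4$ entries of line 3 can be read off from \cite{ZKGG,HWW}, and the cubes in lines 6 and 7 are constructed in \cite{GMT}. The main content of Theorem~\ref{thm:main} is that the table is complete.

We outline the proof. Irreducibility descends from $V$ to smaller modules, a principle which goes back to Dynkin. For type (C) this leaves two situations. In the first, $H$ is irreducible on both squares of $W$, and we quote \cite{GT1}. In the second, $H$ is irreducible on the symmetric or the exterior cube. Here the estimates by Frobenius reciprocity used in \cite{MM,MMT,MRT} are inconclusive over small fields. We supplement them by Lemma~\ref{lem:fisher}, modelled on the Fisher inequalities for designs \cite{DGS}, which says that suitable subgroups have index at least a constant times $d^{3/2}$. Only Weil modules survive. We decompose their symmetrizations using dual pairs, and count their invariants using self-dual codes, in the manner of \cite{NRS,GNW}.

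Two limitations should be stated. We have not computed $d_0$, and some such bound is needed: $2.J_2<\Sp_6(\C)$ is irreducible on all modules of degree at most $5$ (see \cite[Table I]{GT1}). Also, the classification is proved only in characteristic zero. Every line of the table gives irreducible triples in all characteristics not dividing $|H|$, by reduction, but we do not claim that the list is complete there.

\section{Notation}\label{sec:not}

We assume throughout that $d$ is sufficiently large. The letter $c$ stands for positive absolute constants, not always the same. For spin modules, $H$ is replaced by its preimage in the simply connected cover.

Let $\lambda_i$ be the fundamental weights of $G$ and $\theta$ the highest root, and let $V=V(\lambda)$ with $\lambda=\sum a_i\lambda_i$. Following \cite{MRT}, the \emph{degree} $e(V)$ is $\sum\min(i,d-i)a_i$ if $G=\SL(W)$, and $\sum ia_i$ otherwise.

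For a partition $\mu$, let $s_\mu$ be the Schur function, $S^\mu$ the Schur functor, and $f^\mu$ the degree of the corresponding character of the symmetric group. If $G=\SL(W)$, let $\alpha$ have $a_i$ columns of length $i$ for each $i\leq d/2$, and let $\beta$ have $a_{d-i}$ columns of length $i$ for each $i<d/2$. We write $V=(\alpha;\beta)$. This is the highest constituent of $S^\alpha W\otimes S^\beta W^*$, and $e(V)=|\alpha|+|\beta|$. For the other groups we write $V=[\alpha]$, where $\alpha$ is $\lambda$ in orthonormal coordinates. If $a_{r-1}=a_r=0$, then $\alpha$ is a partition of $e(V)$ and $V$ is the traceless part of $S^\alpha W$.

We write $V_\mu$ for $(\mu;\es)$ or $[\mu]$, according to $G$. For a fixed partition $\mu$ of $e$, the module $V_\mu$ has dimension $\sim f^\mu d^e/e!$, and has codimension $O(d^{e-2})$ in $S^\mu W$.

By Schur's lemma, $V|_H$ is irreducible if and only if no nontrivial $G$-constituent of $\End V$ contains a nonzero $H$-fixed vector. Put $M_{2j}=\dim\End_H(W^{\otimes j})$, and let $I_j$ be the dimension of the space of traceless $H$-invariants in $W^{\otimes j}\otimes(W^*)^{\otimes j}$. For $G=\SL(W)$ we have
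\begin{equation}\label{eq:I}
I_j=\sum_{|\mu|=|\nu|=j}f^\mu f^\nu\dim(\mu;\nu)^H,\qquad
M_{2j}=\sum_{i=0}^j\binom ji^2(j-i)!\,I_i .
\end{equation}
For the other groups $I_j=\sum_{|\nu|=2j}f^\nu\dim[\nu]^H$, and $M_{2j}=(2j-1)!!$ if and only if $I_1=\dots=I_j=0$.

\section{Some weight theory}

\begin{lemma}\label{lem:cartan}
\begin{enumerate}[\rm(a)]
\item If $V(\nu)\subset\End V(\lambda)$ and $V(\nu')\subset\End V(\lambda')$, then $V(\nu+\nu')\subset\End V(\lambda+\lambda')$.
\item If $\langle\lambda,\theta^\vee\rangle\geq j$, then $V(j\theta)\subset\End V(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Borel--Weil theorem, $\End V(\lambda)$ is the space of sections of a line bundle on $G/B\times G/B$. The product of two highest weight sections is a nonzero highest weight section, which gives (a). For (b), the $j$th power of a root vector for $\theta$ is a nonzero highest weight vector of $\End V(\lambda)$.
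\end{proof}

We call $V$ \emph{stable} if $a_i=0$ whenever $d/20\leq i\leq19d/20$.

\begin{lemma}\label{lem:stable}
If $H$ is of type {\rm(B)} or {\rm(C)} and $V|_H$ is irreducible, then $V$ is stable.
\end{lemma}

\begin{proof}
We have $\log|H|=o(d)$. This is clear for type (B), and follows from the degree bounds of \cite{LaSe} if $S$ is of Lie type. If $S/Z(S)=\Alt_n$, then $d\geq cn^2$, since type (A) is excluded. On the other hand, if $V$ is not stable, then the Weyl group orbit of $\lambda$ has length at least $2^{d/20-1}$, and so $\dim V>|H|$.
\end{proof}

For stable modules, the tensor product rules of Koike \cite{Koi} and Newell--Littlewood \cite{KT} give
\begin{equation}\label{eq:End}
\End(\alpha;\beta)=\bigoplus_{\kappa,\pi}\,(s_{\alpha/\kappa}s_{\beta/\pi}\,;\,s_{\alpha/\kappa}s_{\beta/\pi}),
\qquad
\End[\alpha]=\bigoplus_\kappa\,[s_{\alpha/\kappa}^2].
\end{equation}
Here $\kappa$ and $\pi$ run over all partitions, and the symbols are extended linearly from Schur functions.

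\begin{defn}
A partition $\mu$ lies \emph{below} $(\alpha;\beta)$ if $s_\mu$ occurs in $s_{\alpha'}s_{\beta'}$ for some $\alpha'\subseteq\alpha$ and $\beta'\subseteq\beta$. It lies \emph{below} $[\alpha]$ if $\mu\subseteq\alpha$.
\end{defn}

If $\mu$ lies below $V$, then so does every partition contained in $\mu$; for pairs this holds because skewing by $s_1$ is a derivation. By \eqref{eq:End}, $(\mu;\mu)$ occurs in $\End(\alpha;\beta)$ if and only if $\mu$ lies below $(\alpha;\beta)$.

\begin{lemma}\label{lem:mono}
Suppose that $V$ is stable and $V|_H$ is irreducible. If $\mu$ lies below $V$ and $|\mu|\leq4$, then $V_\mu|_H$ is irreducible.
\end{lemma}

\begin{proof}
We use induction on $|\mu|$. By \eqref{eq:End}, a nontrivial constituent $X$ of $\End V_\mu$ is $(\gamma;\delta)$, or a constituent of $[s_\gamma s_\delta]$, for some $\gamma,\delta\subseteq\mu$ of equal size. If $\gamma=\delta$, then $X$ occurs in $\End V$, so $X^H=0$. Otherwise $|\gamma|=|\delta|\leq3$, and $V_\gamma$ and $V_\delta$ are irreducible for $H$ by induction. They have different dimensions and $X\subset\Hom(V_\delta,V_\gamma)$, so again $X^H=0$.
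\end{proof}

\begin{lemma}\label{lem:comb}
Up to interchanging $\alpha$ and $\beta$, the pairs $(\alpha;\beta)$ of degree at least $3$ with no member of $\mathcal B$ below them are those in line $3$, $5$, $6$, respectively $7$ of Table~\ref{tab:main}, when $\mathcal B$ is
$$\{(4),(2^2),(1^4)\},\quad\{(3),(1^3),(2^2)\},\quad\{(3),(2^2),(1^4)\},\quad\mbox{respectively}\quad\{(1^3),(2^2),(4)\}.$$
\end{lemma}

\begin{proof}
Consider the first set. The products $s_3s_1$, $s_{21}s_1$ and $s_{1^3}s_1$ contain $s_4$, $s_{2^2}$ and $s_{1^4}$ respectively. Both $s_2^2$ and $s_{1^2}^2$ contain $s_{2^2}$, while $s_2s_{1^2}=s_{31}+s_{21^2}$. This settles degree $4$, and excludes all pairs of larger degree with $\alpha$ and $\beta$ both nonempty. The only partition of size at least $5$ containing no member of the set is $(31^2)$. The other three lists are obtained from the first by deletion, using $s_2s_1=s_3+s_{21}$ and $s_{1^2}s_1=s_{21}+s_{1^3}$.
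\end{proof}

\section{Preliminary analysis}\label{sec:prelim}

In this section $\mu$ is $(3)$ or $(1^3)$, and we assume that $V_\mu|_H$ is irreducible. By Lemma~\ref{lem:mono}, $H$ is also irreducible on $W$ and on $V_{\mu'}$, where $\mu'$ is $(2)$ or $(1^2)$ respectively.

We have $S^\mu W=V_\mu$, except when $G=\SO(W)$ and $\mu=(3)$, or $G=\Sp(W)$ and $\mu=(1^3)$. In these two cases $S^\mu W=V_\mu\oplus W$, and the second summand contains no nonzero product of three vectors. Frobenius reciprocity now gives the following.

\begin{lemma}\label{lem:frob}
Let $P\leq H$, and let $U$ be a $P$-submodule of $S^\mu W$ which contains a nonzero traceless tensor or a nonzero product of three vectors. Then $[H:P]\dim U\geq\dim V_\mu\geq cd^3$.
\end{lemma}

\begin{lemma}\label{lem:fisher}
Let $P<H$ have index $v$. Let $W_1$ be a $P$-submodule of $W$ of dimension $m$, where $1\leq m\leq d/2$, and assume that $W_1$ is nondegenerate if $G\neq\SL(W)$.
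\begin{enumerate}[\rm(a)]
\item We have $v\geq cd$.
\item If $m\geq3$, and every orbit of $P$ on $(H/P)\setminus\{P\}$ has length at least $\varepsilon v$, then $v\geq c\,\varepsilon^{1/2}d^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V_\mu\neq S^\mu W$, then the restriction of the form to $W_1$ gives a nonzero $P$-fixed vector in $V_{\mu'}$. Hence $v\geq cd^2$, and both statements hold.

So assume that $H$ is irreducible on the full symmetric square and cube, or on the full exterior square and cube. For $a\in\End W$, let $\phi_j(a)$ be the trace of $a^{\otimes j}$ on the relevant $j$th power, and let $D_j$ be the dimension of that power. With $p_k=\tr(a^k)$, we have
$$\phi_2=\tfrac12(p_1^2\pm p_2),\qquad\phi_3=\tfrac16(p_1^3\pm3p_1p_2+2p_3).$$
Fix an $H$-invariant inner product on $W$. Let $x$ be the orthogonal projection onto $W_1$ minus $m/d$ times the identity. It is Hermitian and traceless, has operator norm at most $1$, and commutes with $P$. Moreover $\rho:=\tr(x^2)$ lies between $m/2$ and $m$. Let $x=x_1,\dots,x_v$ be its conjugates, indexed by $H/P$. By Schur's lemma, $\sum_ix_i^{\otimes j}$ acts as a scalar on the $j$th power, so
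\begin{equation}\label{eq:design}
\frac1v\sum_i\phi_j(xx_i)=\frac{\phi_j(x)^2}{D_j}=O(m^2d^{-j})\qquad(j=2,3).
\end{equation}

Put $y_i=\tr(xx_i)$ and $z_i=\tr(x^2x_i^2)$. The $y_i$ are real, and $z_i$ is the square of the Hilbert--Schmidt norm of $xx_i$. Hence $|p_2(xx_i)|$ and $|p_3(xx_i)|$ are at most $z_i$. Since $W$ is irreducible, $\frac1v\sum x_i^2$ is the scalar $\rho/d$, and so $\frac1v\sum z_i=\rho^2/d$. Now \eqref{eq:design} with $j=2$ gives
$$\frac1v\sum_iy_i^2=O(m^2/d).$$
As $y_1=\rho$, part (a) follows.

For (b), note that $y_i$ is constant on $P$-orbits. So $|y_i|=O(\varepsilon^{-1/2}md^{-1/2})$ for $i\neq1$. We have $|\phi_3(xx_i)|\leq|y_i|(y_i^2+z_i)+z_i$, and so \eqref{eq:design} with $j=3$ gives
$$\phi_3(x^2)=v\cdot O\bigl(\varepsilon^{-1/2}m^3d^{-3/2}+m^2d^{-1}\bigr).$$
The operator $x^2$ is positive semidefinite and has $m$ eigenvalues which are at least $1/4$. Thus $\phi_3(x^2)\geq cm^3$, and $v\geq c\min(\varepsilon^{1/2}d^{3/2},md)$. This proves (b) if $m\geq d^{1/2}$. If $m<d^{1/2}$, apply Lemma~\ref{lem:frob} to $S^\mu W_1$ to obtain $v\geq cd^3/m^3\geq cd^{3/2}$.
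\end{proof}

\section{The reflection case}

\begin{prop}\label{prop:A}
Let $H$ be of type {\rm(A)} and let $V=[\alpha]$. Then $V|_H$ is irreducible if and only if either $\alpha_1<2$, or $R$ has type $B_d$, $d=2r$ and $\alpha=(2,1,\dots,1,\pm1)$.
\end{prop}

\begin{proof}
We realize $W$ as $\C^d$ with $R$ acting by signed permutations, or as the sum-zero hyperplane of $\C^{d+1}$ with $R=\Sym_{d+1}$. Write $\Lambda^k=\Lambda^kW$. The weights with $\alpha_1<2$ are those of line 1, up to the sign of the last coordinate.

By Steinberg's theorem, the $\Lambda^k$ are irreducible and pairwise inequivalent for $R$. Also $\Lambda^k\otimes\det\cong\Lambda^{d-k}$. So $R\cap G$ is irreducible on $\Lambda^k$ for $k\neq d/2$, and on the two $G$-summands $\Lambda^r_\pm$ of $\Lambda^r$ when $d=2r$.

Let $\Delta$ be a spin or half-spin module. The $G$-module $\Delta\otimes\Lambda^r$ has $r+1$ irreducible summands, and every half-integral weight with $\alpha_1<2$ arises in this way. Let $\Lambda^{\rm ev}$ be the sum of the even exterior powers. If $d$ is odd, then $\End\Delta=\Lambda^{\rm ev}$. If $d$ is even, then $\Lambda^{\rm ev}$ is induced from the $G$-module $\End\Delta$ to $\Or(W)$. In both cases
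$$\dim\End_H(\Delta\otimes\Lambda^r)=\sum_{a\ \rm even}\dim(\Lambda^a\otimes\Lambda^r\otimes\Lambda^r)^R.$$
There are $r+1$ terms, and each is at most $1$. For $A_d$ this holds because Kronecker coefficients of three hooks are at most $1$ \cite{Rem}. For $B_d$, the invariants of the diagonal subgroup are indexed by triples of subsets with empty symmetric difference, and the triples with given sizes form at most one $\Sym_d$-orbit. Hence $H$ is irreducible on all $r+1$ summands.

Now let $\alpha_1\geq2$. The module $[4]$ consists of the quartic functions on the cone of singular vectors $u$. The module $[4,4]=V(4\theta)$ consists of the quartic functions on the cone of bivectors $u\wedge w$ with $\langle u,w\rangle$ totally singular. These modules contain the $H$-invariants
$$\sum_au_a^4\qquad\mbox{and}\qquad\sum_{a<b}(u_aw_b-u_bw_a)^4.$$
Both are nonzero: let $u$ and $w$ have nonzero entries $1,i,-1,-i$, with disjoint supports.

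If $\alpha_1+\alpha_2\geq4$, then $V|_H$ is reducible by Lemma~\ref{lem:cartan}(b). Otherwise $\alpha_1+\alpha_2\leq3$, and either $\lambda-2\lambda_1$ is dominant or $\lambda-\lambda_1$ has coordinates $(1^k)$, up to the last sign. For $1\leq k<d/2$ we have $[2]\subset\End\Lambda^k$, since traceless symmetric matrices act nontrivially on $\Lambda^k$. So Lemma~\ref{lem:cartan}(a) gives $[4]\subset\End V$, and $V|_H$ is reducible, unless $d=2r$ and $\alpha=(2,1,\dots,1,\pm1)$.

In this last case $W\otimes\Lambda^r_\pm=V\oplus\Lambda^{r-1}$. Suppose that $R$ has type $A_d$. The invariant cubic form embeds $W$ in $[2]$, and so gives a nonzero $\Alt_{d+1}$-homomorphism $W\otimes\Lambda^r_\pm\to\Lambda^r$. It vanishes on $\Lambda^{r-1}$, which is irreducible and of larger dimension than $\Lambda^r_\pm$. It is therefore nonzero on $V$, and it is not injective on $V$. So $V|_H$ is reducible.

Suppose that $R$ has type $B_d$. The characters of the diagonal subgroup of $H$ correspond to subsets of $\{1,\dots,d\}$ modulo complementation. Those occurring in $W\otimes\Lambda^r_\pm$ correspond to the subsets $L$ of size $r-1$, and they form one $H$-orbit. The weight space of $L$ has a basis indexed by the $r+1$ points outside $L$. The alternating group on these points acts on it as on its natural permutation module, and so has two constituents. By Clifford theory $H$ has at most two constituents on $W\otimes\Lambda^r_\pm$, and $V|_H$ is irreducible.
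\end{proof}

\section{The symplectic type case}

\begin{prop}\label{prop:B}
Theorem~\ref{thm:main} holds if $H$ is of type {\rm(B)}.
\end{prop}

\begin{proof}
Put $N=E/Z(E)$. The group $H$ induces $\Sp_{2n}(p)$ on $N$ if $G=\SL(W)$, and otherwise a group between $\Omega^\pm_{2n}(2)$ and $\Or^\pm_{2n}(2)$. Lifts $\hat u\in E$ of the vectors $u\in N$ form a basis of $\End W$. The $E$-invariants of $(\End W)^{\otimes j}$ have the basis
$$\hat u_1\otimes\dots\otimes\hat u_{j-1}\otimes(\hat u_1\cdots\hat u_{j-1})^{-1}.$$
This basis does not depend on the lifts, and $H$ permutes it. So $M_{2j}$ is the number of $H$-orbits on $N^{j-1}$. By Witt's lemma, an orbit is determined by the linear relations among the $u_i$ together with the form induced on their span.

\smallskip
\emph{The case $E=4\circ2^{1+2n}$.} We find $M_4,M_6,M_8,M_{10}=2,6,30,270$. By \eqref{eq:I}, $I_1=I_2=I_3=I_5=0$ and $I_4=6$. The group $E$ acts on $W^{\otimes4}$ through $N$. For $u\neq0$, choose $\hat u$ to be an involution. Its trace on $S^\mu W$, for $|\mu|=4$, is $\chi^\mu(2^2)d^2/8+O(d)$, where $\chi^\mu$ is the character of $\Sym_4$. This is positive for $\mu=(4),(2^2),(1^4)$. For these $\mu$, the $E$-fixed vectors form a nonzero proper submodule of $S^\mu W$, and so $(\mu;\mu)^H\neq0$. These three modules contribute $1+4+1=I_4$. They are therefore the only nontrivial modules $(\mu;\nu)$ with $|\mu|=|\nu|\leq5$ which contain invariants. Lemmas~\ref{lem:stable}, \ref{lem:mono} and \ref{lem:comb}, together with \eqref{eq:End}, now give line 3.

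\smallskip
\emph{The case $E=2^{1+2n}_\pm$.} We find $M_4=3$ and $M_6=15$, so all modules of degree at most $3$ are irreducible. Let $|\mu|=4$. Then $E$ acts on $V_\mu$ through $N$. The trace of $u\neq0$ is $O(d^2)$, and depends only on whether $u$ is singular. The sum of a nontrivial character of $N$ over the singular, or over the nonsingular, vectors is $O(d)$. So every nontrivial character of $N$ has multiplicity $d^{-2}\dim V_\mu+O(d)>0$ in $V_\mu$. These characters form two $H$-orbits, and so $V_\mu|_H$ is reducible. Lemmas~\ref{lem:stable} and \ref{lem:mono} give line 4.

\smallskip
\emph{The case of odd $p$.} Here $M_4=2$. Up to scalars, $H=E\rtimes\Sp_{2n}(p)$, and the central involution $z$ of $\Sp_{2n}(p)$ has trace $\pm1$ on $W$. Let $\mu$ be a partition of $e\in\{3,4\}$, with $p\nmid e$. Then $S^\mu W=W'\otimes X$, where $W'$ has dimension $d$ and is irreducible for $E$, and $X$ is a module for $\Sp_{2n}(p)$. If $X$ were irreducible, the trace of $z$ on $S^\mu W$ would be $\pm\dim X$, and $\dim X\geq cd^{e-1}$. But this trace is $O(d^{\lfloor e/2\rfloor})$. So $S^\mu W$ is reducible, and there are no examples for $p\geq5$.

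Let $p=3$. We have just seen that $V_{(2^2)}$ is reducible. The group $E$ acts on $W^{\otimes3}$ through $N$, and each $u\neq0$ has trace $d/3$ on $S^3W$ and on $\Lambda^3W$. So both modules have a nonzero proper submodule of $E$-fixed vectors. Finally $M_6=8$ and $I_3=2$, so $(21;21)^H=0$ by \eqref{eq:I}, and $V_{(21)}$ is irreducible. Lemma~\ref{lem:comb} gives line 5.
\end{proof}

\section{The quasisimple case}

In this section $H$ is of type (C). As $d$ is large, so is $|S|$. Hence $S$ is a cover of an alternating group, or is of Lie type over $\F_q$, $q=p^f$, with centre of order prime to $p$.

\begin{prop}\label{prop:cubes}
Suppose that $V_\mu|_H$ is irreducible for $\mu=(3)$ or $(1^3)$. Then $q$ is bounded, and $W$ is a Weil module for $\Sp_{2n}(q)$ with $q$ odd, or for $\SU_n(q)$.
\end{prop}

\begin{proof}
\emph{Step 1: alternating groups.} Let $S/Z(S)=\Alt_n$, and let $t\in S$ be an element of order $5$ lifting a $5$-cycle. Every primitive fifth root of unity is an eigenvalue of $t$. Apply Lemma~\ref{lem:fisher}(a) to $P=C_H(t)$ and the sum of two mutually inverse eigenspaces. This gives $d=O(n^5)$. The faithful characters of $2.\Alt_n$ have degree exponential in $n$. So by \cite{Ras}, $W$ is the Specht module of a partition with first part $n-j$, where $2\leq j\leq5$, and $d\geq cn^j$. By the branching rule, $\Alt_{n-j-1}$ fixes at least $j+1\geq3$ independent vectors of $W$. Applying Lemma~\ref{lem:frob} to their product gives $n^{j+1}\geq cn^{3j}$, which is false.

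\smallskip
\emph{Step 2: bounding $q$.} For $\operatorname{PSL}_2(q)$, the Suzuki and Ree groups, $\Sp_4(2^f)$, $F_4(2^f)$ and $G_2(3^f)$, the bounds of \cite{LaSe} give $\dim V_\mu>|H/Z(H)|^{1/2}$. So these groups do not occur. We postpone $\Sp_{2n}(2^f)$ to Step 3.

In all other cases, let $Z$ be the highest root subgroup, of order $q$. Put $P=N_H(Z)$, $Q=O_p(N_S(Z))$ and $m=[Q:Z]$. Then $Z=Z(Q)$, and every irreducible character of $Q$ which is nontrivial on $Z$ vanishes off $Z$ (see \cite{LaSe}). The order formulae give $[H:P]=O(qm)$.

Identify the characters of $Z$ with $\F_q$. The nontrivial ones occurring in $W$ form a nonempty set closed under multiplication by nonzero squares, and each has a weight space of dimension at most $2d/(q-1)$. For large $q$ there are three distinct nonzero squares with sum $0$. So three distinct nontrivial characters $\psi_1,\psi_2,\psi_3$ occur in $W$ and have trivial product. The space $W_{\psi_1}\otimes W_{\psi_2}\otimes W_{\psi_3}$ embeds in $S^\mu W$ as a space of traceless tensors, and it is a multiple of the regular module of $Q/Z$. Its $Q$-fixed vectors form a nonzero subspace of dimension $O(d^3/q^3m)$. This subspace has at most $qf$ conjugates under $P$, since $P$ acts semilinearly on $Z$. Applying Lemma~\ref{lem:frob} to their sum gives $q=O(f)$. So $q$ is bounded, and therefore $S$ is classical of large rank.

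\smallskip
\emph{Step 3: symplectic and unitary groups.} Let $Z$ be a group of transvections, let $P=N_H(Z)$, and put $v=[H:P]$. Consider the decomposition $W=W^Z\oplus[W,Z]$, whose summands are nondegenerate if $G\neq\SL(W)$.

Both summands have dimension at least $3$. For $[W,Z]$ this is clear from the action of $O_p(N_S(Z))$. For $W^Z$, consider the abelian group generated by the transvections with centres in a totally isotropic $3$-space. Its characters correspond to quadratic or Hermitian forms in three variables, and these all have a nontrivial zero. So $W$ is a sum of at most $q^2+q+1$, respectively $q^4+q^2+1$, conjugates of $W^Z$, and the claim follows from the size of $d$.

If $S=\Sp_{2n}(2^f)$ with $n\geq3$, then $v\leq2q^{2n-1}$ and $d\geq cq^{2n-1}$ by \cite{LaSe}. Lemma~\ref{lem:fisher}(b) applies with $\varepsilon=1/2q$ and shows that $q^{n-1}$ is bounded, a contradiction.

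In the other cases $q$ is bounded, so we may take $\varepsilon$ to be constant. Suppose that $W$ is not a Weil module. By \cite[Thms.~4.1, 5.2]{TZ}, $d\geq cq^{2n-4}$ for $\SU_n(q)$ and $d\geq cq^{2n-1}$ for $\Sp_{2n}(q)$. So $v=O(d)$, contrary to Lemma~\ref{lem:fisher}(b).

\smallskip
\emph{Step 4: linear and orthogonal groups.} Let $QL$ be the stabilizer in $S$ of a singular $1$-space of the natural module, with $Q$ the abelian unipotent radical and $L$ a Levi factor. Put $P=N_H(Q)$. As $q$ is bounded, $[H:P]=O(|Q|)$, and we may take $\varepsilon$ to be constant in Lemma~\ref{lem:fisher}. Every $P$-orbit of nontrivial characters of $Q$ has length at least $c|Q|$ and is closed under inversion. Thus $[H:P]=O(d)$.

Lemma~\ref{lem:fisher}(b) now forces $\dim W^Q\leq2$, and shows that the nontrivial characters of $Q$ on $W$ form a single $P$-orbit $\mathcal O$. Let $s$ be the common dimension of the weight spaces $W_\chi$, $\chi\in\mathcal O$. If $s\geq3$, then Lemma~\ref{lem:frob}, applied to $\bigoplus_\chi S^\mu W_\chi$, gives $|Q|^2s^3\geq c|Q|^3s^3$. This is false, and so $s\leq2$.

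We compute the trace of a long root element on $W$ in two ways. First, $Q$ contains at least $c|Q|$ long root elements, all conjugate in $S$, and $\sum_{y\in Q}|\tr y|^2=O(|Q|^2)$. So the trace is $O(|Q|^{1/2})$. Secondly, take a long root element $y\in L'$. It fixes at least $c|Q|$ characters $\chi\in\mathcal O$, which we view as vectors of the natural module for $L'$. Unless $\chi$ lies in the image of $y-1$, the element $y$ belongs to a quasisimple classical subgroup of large rank fixing $\chi$. As $s\leq2$, that subgroup acts trivially on $W_\chi$. Hence $\tr y\geq c|Q|$, a contradiction.
\end{proof}

We turn to Weil modules. Let $N$ be the natural module for $\Sp_{2n}(q)$ or $\SU_n(q)$, over $\F=\F_q$ or $\F_{q^2}$ respectively, with $q$ bounded. Let $\omega$ be the Weil representation of the isometry group of $N$. By \cite{Ger}, we have $|\omega(g)|^2=|C_N(g)|$, and in the unitary case
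\begin{equation}\label{eq:weil}
\omega(g)=(-1)^{\dim N}(-q)^{\dim C_N(g)}.
\end{equation}
The Weil modules are the eigenspaces of the centre of the isometry group.

For $e\in\{3,4\}$, let $J_e$ be the isometry group of the standard symmetric, respectively Hermitian, form on $\F^e$. Let $K=J_1\wr\Sym_e$ be its monomial subgroup. The Weil representation $\Omega$ attached to $N\otimes\F^e$ restricts to $S$ as $\omega^{\otimes e}$, and $J_e$ commutes with $S$. The subspace $W^{\otimes e}$ is an eigenspace of $J_1^e$, and $\Sym_e$ permutes the tensor factors, up to sign. So for $|\mu|=e$ we have
$$S^\mu W=\Hom_K(\sigma_\mu,\Omega)=\Hom_{J_e}(Y_\mu,\Omega),\qquad Y_\mu=\Ind_K^{J_e}\sigma_\mu,$$
where $\sigma_\mu$ is the Specht module of $\mu$ twisted by a linear character of $K$.

Let $H_0$ be the subgroup of $H$ which induces inner-diagonal automorphisms on $S$, and put $t=[H:H_0]$. Then $t\leq f$ in the symplectic case and $t\leq2f$ in the unitary case. For $\SU_n(2)$, let $\gamma$ denote the field automorphism of $S$ and of $J_e$. It fixes only the self-dual Weil module.

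\begin{lemma}\label{lem:dual}
If $V_\mu|_H$ is irreducible, then $Y_\mu$ has at most $t$ irreducible constituents, and if it has exactly $t$, they have equal degrees. If $S=\SU_n(2)$ and there are two constituents, then they are inequivalent and $\gamma$ interchanges them.
\end{lemma}

\begin{proof}
For $1\neq g\in J_e$, the trace of $g$ on $\Omega$ is at most $|N|^{-1/2}\dim\Omega$ in absolute value. So for each irreducible $\tau$, the $H_0$-module $\Theta(\tau)=\Hom_{J_e}(\tau,\Omega)$ has dimension $\sim\tau(1)\dim\Omega/|J_e|$ as $n\to\infty$. Now $S^\mu W$ is the direct sum of the $\Theta(\tau)$, where $\tau$ runs over the constituents of $Y_\mu$ with multiplicity. By Clifford's theorem, $V_\mu|_{H_0}$ is a sum of at most $t$ irreducible modules of equal dimension, and $V_\mu$ has codimension $O(d^{e-2})$. So every summand $\Theta(\tau)$ contains at least one of these modules. The first assertion follows.

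If $S=\SU_n(2)$ and $t=2$, then $W$ is the fixed space of $J_1$. The character of $\Omega$ is invariant under the field automorphism, so some operator on $\Omega$ implements it, acting as $\gamma$ on $S^e$ and on $J_e$. This operator preserves $W^{\otimes e}$, which is irreducible for $S^e$. There it is a multiple of $\Gamma^{\otimes e}$, where $\Gamma$ implements $\gamma$ on $W$. Hence $\Gamma$ maps the $\tau$-part of $S^\mu W$ to the $\tau^\gamma$-part. As $\Gamma$ interchanges the two inequivalent constituents of $V_\mu|_{H_0}$, the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:q}
If $V|_H$ is irreducible and $e(V)\geq3$, then $W$ is a Weil module for $\Sp_{2n}(3)$ or $\SU_n(2)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:stable} and \ref{lem:mono}, $V_\mu$ is irreducible for some $\mu$ of size $3$. If $\mu=(21)$, then $V_{(2)}$ and $V_{(1^2)}$ are irreducible, and so $H$ is irreducible on every $G$-constituent of $W\otimes W^*$. For $H$ of type (C) and $d>1333$, \cite[Thm.~1.5]{GT1} then says that $W$ is a Weil module for $\Sp_{2n}(3)$, $\Sp_{2n}(5)$ or $\SU_n(2)$. For the other two partitions, Proposition~\ref{prop:cubes} applies and $\sigma_\mu$ is linear.

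The largest character degree of $J_3$ is at most $q+1$ in the symplectic case and $(q+1)^2(q-1)$ in the unitary case. The index of $K$ is $q(q^2-1)/24$, respectively $q^3(q-1)(q^2-q+1)/6$. So Lemma~\ref{lem:dual} gives
$$q(q-1)\leq24f,\qquad\mbox{respectively}\qquad q^3(q^2-q+1)\leq12f(q+1)^2.$$
Hence $q\leq5$, respectively $q\leq3$. For $\Sp_{2n}(5)$ we have $t=1$, $J_3=2\times\Sym_5$ and $K=2\times\Sym_4$, and $Y_\mu$ is reducible for every $\mu$ by the branching rule. For $\SU_n(3)$ we have $t\leq2$ and $\dim Y_\mu=63$. This is odd, and larger than every character degree of $J_3$. Both cases contradict Lemma~\ref{lem:dual}.
\end{proof}

\begin{lemma}\label{lem:four}
The $H$-module $V_\mu$ is reducible for $\mu=(4),(2^2),(1^4)$ if $S=\Sp_{2n}(3)$, and for every $\mu$ of size $4$ if $S=\SU_n(2)$.
\end{lemma}

\begin{proof}
Let $u\in J_4$ be the sum of the identity matrix and the all-ones matrix. It is a non-monomial involution which centralizes $\Sym_4$. The group $K\cap uKu$ consists of the elements of $K$ which permute the lines spanned by the columns of $u$.

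For $\SU_n(2)$, this group is the product of $\Sym_4$ and the scalars, and $u$ centralizes it. For $\Sp_{2n}(3)$, it is the Weyl group of type $D_4$. This equals $A\Sym_4$, where $A$ is its largest normal $2$-subgroup. The group $A$ is normalized by $u$, and lies in the kernel of $\sigma_\mu$ for the three given partitions.

So in each case $\sigma_\mu(uxu)=\sigma_\mu(x)$ for all $x\in K\cap uKu$. By Mackey's theorem, $Y_\mu$ has a nonscalar endomorphism supported on $KuK$, whose value at $u$ is the identity. When $t=2$, this endomorphism is fixed by $\gamma$, because $u$ has entries in $\F_2$. Thus $Y_\mu$ is neither irreducible nor a sum of two inequivalent constituents interchanged by $\gamma$. Now apply Lemma~\ref{lem:dual}.
\end{proof}

In the next lemma, the numbers $I_j$ are computed for $S$.

\begin{lemma}\label{lem:codes}
For $\Sp_{2n}(3)$ and $\SU_n(2)$ we have $I_1=I_2=0$. For $\SU_n(2)$ we have $I_3\leq2$. For $\Sp_{2n}(3)$ we have $I_3=1$ and $I_4\leq7$, and the invariant counted by $I_3$ lies in $(3;3)$ if $d=(3^n+1)/2$, and in $(1^3;1^3)$ if $d=(3^n-1)/2$.
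\end{lemma}

\begin{proof}
Give $\F^{2j}$ the diagonal form with $j$ entries $1$ and $j$ entries $-1$, and call its maximal totally isotropic subspaces \emph{codes}. The Weil representation attached to $N\otimes\F^{2j}$ restricts to $S$ as $\omega^{\otimes j}\otimes\bar\omega^{\otimes j}$. For each code $C$, the maximal totally isotropic subspace $N\otimes C$ determines a line in this representation, spanned by the delta function $v_C$ of the associated Schr\"odinger model. The line is stable under the perfect group $S$, so $S$ fixes $v_C$.

For $C\neq C'$ we have $|\langle v_C,v_{C'}\rangle|\leq|N|^{-1/2}$, so the $v_C$ are linearly independent for large $n$. The dimension of the space of all invariants is the mean of $|C_N(g)|^j$, which is the number of $S$-orbits on $N^j$. By Witt's lemma this is $\prod_{i=0}^{j-1}(3^i+1)$, respectively $\prod_{i=1}^j(2^{2i-1}+1)$. This is also the number of codes, so the $v_C$ form a basis of the invariants.

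The diagonal group $T=J_1^{2j}$ permutes the lines $\C v_C$, and $W^{\otimes j}\otimes(W^*)^{\otimes j}$ is an eigenspace of $T$. Each $T$-orbit of codes therefore contributes at most one invariant. A code is a direct sum of indecomposable components with disjoint supports, and $v_C$ is the corresponding tensor product. The stabilizer of $C$ in $T$ consists of the elements which are scalar on each component. A component of length $2$ contributes a multiple of the $G$-invariant pairing. So $I_j$ is at most the number of $T$-orbits of codes with no component of length $2$.

For $\SU_n(2)$, the numbers of codes for $j=1,2,3$ are $3$, $27$ and $891$. Of these, $3$, $27$ and $405$ are sums of components of length $2$. The remaining $486=2\cdot3^5$ codes of length $6$ are indecomposable, and form two orbits.

For $\Sp_{2n}(3)$, the numbers of codes for $j\leq4$ are $2$, $8$, $80$ and $2240$. Of these, $2$, $8$, $48$ and $384$ are sums of components of length $2$. For $j=3$, the remaining $32$ codes are indecomposable and form one orbit. For $j=4$, there are $16\cdot2\cdot32=1024$ codes with components of lengths $2$ and $6$. There are $8\cdot8=64$ codes with two components of length $4$, one on each set of coordinates of equal sign, and they form one orbit. The remaining $768=6\cdot2^7$ codes are indecomposable, and form six orbits.

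Finally, realize $\omega$ on the functions on $\F_3^n$. Then $W$ consists of the functions of parity $\epsilon=\pm1$, where $d=(3^n+\epsilon)/2$, and $v_C$ is the characteristic function of $\F_3^n\otimes C$. The orbit of $32$ codes contributes a nonzero invariant, since $-1\in T$ acts by $\epsilon^6=1$. It is represented by the code spanned by $(1,1,1\,|\,0,0,0)$, $(0,0,0\,|\,1,1,1)$ and $(1,-1,0\,|\,1,-1,0)$. A transposition within either half moves this code in the same way as changing three signs. So it acts on the invariant by $\epsilon^3=\epsilon$, which gives the last assertion.
\end{proof}

\begin{prop}\label{prop:C}
Theorem~\ref{thm:main} holds if $H$ is of type {\rm(C)}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:q}, there are two families to consider. In both, $W$ is self-dual only when it is the module of line 9 or 10 (see \cite[Table II]{GT1}).

Let $S=\Sp_{2n}(3)$ and $d=(3^n+1)/2$. By Lemmas~\ref{lem:four} and \ref{lem:codes}, $V_\mu$ is reducible for $\mu=(3),(2^2),(1^4)$. So Lemmas~\ref{lem:mono} and \ref{lem:comb} leave only the modules of line 6. Conversely, $(3;3)$ is the only nontrivial module $(\mu;\nu)$ with $|\mu|=|\nu|\leq3$ which contains an invariant. Also $(21^2;21^2)^S=0$ by \eqref{eq:I}, because $I_4<9$. By \eqref{eq:End}, all modules of line 6 are irreducible. The same argument with transposed partitions gives line 7.

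Let $S=\SU_n(2)$. Lemmas~\ref{lem:four} and \ref{lem:mono} give $e(V)=3$. Since $I_3\leq2$, neither $(21;21)$ nor any constituent of $[s_{21}^2]$ contains an invariant, for the latter have $f^\nu>2$. So $V_{(21)}$ is irreducible.

It remains to consider $\mu=(3)$ and $(1^3)$. The derived subgroup $K'=3^{1+2}$ is normal in $J_3=\GU_3(2)$, with quotient $\SL_2(3)$. The group $K/K'$ is cyclic of order $6$, and the transpositions map to the central involution. So $Y_\mu$ is a module of dimension $4$ for $\SL_2(3)$, and it is reducible. If $W$ is not self-dual, then $t=1$, and Lemmas~\ref{lem:dual} and \ref{lem:comb} give line 8.

Assume that $W$ is self-dual. As $Y_\mu$ is reducible, both $[3]$ and $[1^3]$ are reducible for $S$. Since $I_3\leq2$, the only possibility is $\dim[6]^S=\dim[1^6]^S=1$. So each of $[3]$ and $[1^3]$ has exactly two constituents for $S$.

By \eqref{eq:weil}, a transposition of $J_3$ acts on $\Omega$ as $(-1)^n$ times the interchange of two factors. So $\sigma_\mu$ is trivial for $\mu=(3)$ when $n$ is even, and for $\mu=(1^3)$ when $n$ is odd. In these cases $Y_\mu$ has constituents of degrees $1$ and $3$, and $V_\mu|_H$ is reducible by Lemma~\ref{lem:dual}. For the other choice of $\mu$, $Y_\mu$ is the sum of the two nonreal modules of dimension $2$ of $\SL_2(3)$, and $\gamma$ interchanges them. As in the proof of Lemma~\ref{lem:dual}, $\Gamma$ then interchanges the two constituents of $V_\mu|_S$. So $V_\mu|_H$ is irreducible if and only if $t=2$.

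If $n$ is odd, a scalar multiple of $\Gamma$ lies in $G=\Sp(W)$. So $t=2$, and we obtain line 9. If $n=2m$, then in the Schr\"odinger model $W$ has an orthonormal basis indexed by $0$ and the $1$-spaces of $\F_4^m$, and $\Gamma$ permutes this basis as the field automorphism does. This permutation is a product of $(2^m-1)(2^{m-1}-1)/3$ transpositions, so $\det\Gamma=-1$. As $d$ is even and $\GU_n(2)$ has no subgroup of index $2$, no element of $\SO(W)$ induces an outer automorphism in the coset of $\gamma$. So $t=1$, and we obtain line 10.
\end{proof}

The last paragraph also shows that in line 10 the normalizer of $S$ in $\Or(W)$ is irreducible on $\Lambda^3W$. Propositions~\ref{prop:A}, \ref{prop:B} and \ref{prop:C} together establish Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
Let $H$ be a proper closed subgroup of $\SL(W)$ which is irreducible on $V=V(\lambda)$. Then $H$ is reductive. As $V$ is not an exterior power, Lemma~\ref{lem:cartan}(b) shows that $\End V$ contains $(1;1)$ and $(2;2)$. As $V$ is not a symmetric power, $\lambda-\nu$ is dominant for $\nu=\lambda_1+\lambda_{d-1}$ or for some $\nu=\lambda_i$ with $2\leq i\leq d-2$. For each such $\nu$, the module $\End V(\nu)$ contains $(1^2;1^2)$. By Lemma~\ref{lem:cartan}(a), so does $\End V$.

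Hence $H$ is irreducible on $S^2W$ and $\Lambda^2W$, and $M_4=2$. So $H$ is irreducible on the Lie algebra of $\SL(W)$, and is therefore finite. It is also primitive, and preserves no tensor decomposition and no bilinear form up to scalars. By \cite[Thm.~1]{LS}, it lies in a subgroup of type (B) or (C). The result now follows from Table~\ref{tab:main}.
\end{proof}

\end{document}
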